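\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Ground-state energy and alternation of vortex rows in an infinitely elongated rotating BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lowest Landau level Gross-Pitaevskii functional of a condensate that rotation has turned into a channel of half-width $R$. Using the recent sharp Gaussian bound for the triangular lattice, we determine the minimum energy over all wavefunctions with relative error $O(R^{-3})$, for parabolic and anharmonic confinement. On most cross sections, triangular order reaches to within a bounded distance of the edges. At relative order $R^{-3}$ the even and odd families of vortex rows carry an oscillating commensurability energy, which we give in closed form with an explicit error bound. This proves that the two families cross infinitely often, and locates the crossings. We also prove that the second-order transition to a corrugated state, reported in earlier work, does not occur in the ground state of a long channel.
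\end{abstract}

\maketitle

\section{Introduction}
A rapidly rotating Bose-Einstein condensate (BEC) can be described in the lowest Landau level (LLL)\cite{Ho}. When the rotation cancels the weaker frequency of an anisotropic trap, the cloud becomes an infinite channel. Sinha and Shlyapnikov\cite{Sinha} found that its vortex-free state has a roton instability. S\'anchez-Lotero and Palacios\cite{SLP} minimized the Gross-Pitaevskii (GP) functional over short expansions. They obtained up to four vortex rows, in two symmetry classes that take turns as the lowest state, preceded by a second-order transition to a corrugated state. Matveenko {\it et al.}\cite{MKOS} followed the sequence numerically to eight rows and beyond, proposed a cubic law for the transition points, and built an approximate many-row solution. Rigorous work covers the vortex-free limit\cite{ABL} and the linear stability of the untrapped lattice on a strip\cite{GST}.

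More is known about round traps. Nguyen and Rougerie\cite{NR} derived the Thomas-Fermi (TF) energy with an implicit coefficient. After the construction of sharp Gaussian bounds for the triangular lattice\cite{OpenAI}, Di Fratta and Slastikov\cite{DS0} and Cheng\cite{Cheng} identified this coefficient as the triangular Abrikosov constant. For the isotropic harmonic trap, Ref.~\cite{DS1} proves that the TF energy has relative error $o(R^{-2})$ and that the bulk is a single crystal. Its sequel\cite{DS2} treats the elastic deformation and the edge of the round cloud.

Here we treat the channel. Theorem 3 is a counterpart of those results, uniform in the length of the channel and valid for a class of confinements that includes double wells. Theorems 1 and 2 concern effects specific to the channel and do not use Ref.~\cite{OpenAI}. The first proves the alternation of the two classes for all large numbers of rows. The second corrects the first transition in the phase diagrams of Refs.~\cite{Sinha,SLP,MKOS}.

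\section{The energy functional of the channel}
After rescaling the coordinates, an LLL wavefunction of period $L$ along the channel reads
\begin{equation}
\psi(x,y)=\sum_{k\in(2\pi/L)\mathbb Z}C_ke^{iky}\chi_k(x),\qquad \chi_k=\pi^{-1/4}e^{-(x-k)^2/2}.
\end{equation}
We absorb the chemical potential into the transverse potential $V$ and scale $\psi$ so that the coupling is $g=\sqrt{2\pi}$. The GP functional per unit length is
\begin{equation}
F=\int dx\,\Big\langle V|\psi|^2+\frac g2|\psi|^4\Big\rangle_y=\sum_k\varepsilon(k)|C_k|^2+\frac12Q,
\end{equation}
where $\langle\cdot\rangle_y$ is the average over $y$ and $\varepsilon(k)=\int V\chi_k^2\,dx$. For a kernel $K$ we write
\begin{equation}
\mathcal Q[K]=\sum_{k_1+k_2=k_3+k_4}K(t,a,b)\,C_{k_1}C_{k_2}\bar C_{k_3}\bar C_{k_4},\qquad
t=\frac{k_1+k_2}2,\quad a=k_1-k_4,\quad b=k_1-k_3 .
\end{equation}
Then $Q=\mathcal Q[G]$ with $G=e^{-(a^2+b^2)/2}$. Exchanging $k_3$ and $k_4$ shows that
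\begin{equation}\label{exch}
\mathcal Q[K]=0\quad\text{if}\quad K(t,a,b)=-K(t,b,a).
\end{equation}

The parabolic channel of Refs.~\cite{Sinha,SLP,MKOS} has $V=x^2-R^2$, so that $\varepsilon=k^2-\mu$ with $\mu=R^2-\frac12$. Stronger interaction or faster rotation increases $R$. More generally we take
\begin{equation}\label{class}
V(x)=R^2U(x/R).
\end{equation}
Here $U$ is a polynomial of even degree $p$ with positive leading coefficient, which is negative somewhere and whose real zeros are simple. We call $\{V<0\}$ the cloud and the zeros of $V$ its edges. We put $\rho=-V$ and $\ell(x)=1+{\rm dist}(x,\text{edges})$. Constants $c$, $C$ and those in $O(\cdot)$ depend only on $U$.

Since $Q\ge g\int\langle|\psi|^2\rangle_y^2\,dx$ and $\varepsilon(k)\to\infty$, the minimum $f_L$ of $F$ is attained. A minimizer is called a ground state, and it has $\sum|C_k|<\infty$.

Let $\Lambda$ be the triangular lattice of cell area $2\pi$. Its row spacing is $d_0=(\sqrt3\pi)^{1/2}$ and its Abrikosov constant is $\beta=\sum_{\xi\in\Lambda}e^{-|\xi|^2/2}\simeq1.1596$. The TF energy is
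\begin{equation}
f_{TF}=-\frac1{2g\beta}\int\rho_+^2\,dx,\qquad \rho_+=\max(\rho,0).
\end{equation}

\section{Vortex rows in an infinitely elongated BEC}
We state the results first for the parabola and then for the whole class (\ref{class}). The calculations for row states are in Appendix I, and those for unrestricted wavefunctions are in Appendix II.

\subsection{Parabolic confinement}
For a long channel, Theorem 3 below gives
\begin{equation}\label{par}
f_L=-\frac{8R^5}{15g\beta}+O(R^2).
\end{equation}
There is no term of order $R^3$, the natural size of a gradient correction. The discreteness of the rows appears at order $R^2$.

A row state has wave vectors $k=(j+\kappa)d$, $j\in\mathbb Z$, with arbitrary complex coefficients. The offset $\kappa=\frac12$ corresponds to the even class of Ref.~\cite{SLP}, which has a central vortex row, and $\kappa=0$ to the odd class. Let $f^{(\kappa)}$ be the infimum of $F$ over all coefficients and over all spacings $d$ in a sufficiently small fixed interval around $d_0$. We define
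\begin{equation}
B_3(\alpha)=\alpha(\alpha-\tfrac12)(\alpha-1),\qquad \delta_0=\frac12\Big(1-\sqrt{1-2/d_0^2}\Big)\simeq0.1024,
\end{equation}
and denote by $\alpha_\kappa$ the fractional part of $R/d_0-\delta_0-\kappa$.

\begin{theorem}
For all sufficiently large $R$ and for $\kappa=0,\frac12$,
\begin{equation}\label{osc}
\Big|\,f^{(\kappa)}-f_{TF}-\frac{4d_0^3}{3g\beta}\big[B_3(\alpha_\kappa)+B_3(\delta_0)\big]R^2\Big|\le0.2\,R^2 .
\end{equation}
Consequently, for every large integer $j$, the family with $\kappa\equiv j/2$ (mod 1) lies strictly below the other one whenever
\begin{equation}\label{win}
\frac j2+\frac58\le\frac R{d_0}-\delta_0\le\frac j2+\frac78 .
\end{equation}
\end{theorem}

The second statement follows from the first. The prefactor in (\ref{osc}) is $5.822$, and $B_3(\alpha)-B_3(\alpha+\frac12)=\frac32\alpha(\frac12-\alpha)$. For $\frac18\le\alpha\le\frac38$ the oscillating terms of the two families therefore differ by more than $0.409R^2$, which exceeds the sum of the two errors.

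In the window (\ref{win}) the trial state of the lower family has $j+1$ components, the form used for $j$ rows in Ref.~\cite{SLP}. The families must cross between consecutive windows, so the change from $j-1$ to $j$ rows takes place at
\begin{equation}\label{cross}
\Big|\frac{R}{d_0}-\frac{j+1}2-\delta_0\Big|<\frac18 .
\end{equation}
The TF line density is $N=4R^3/(3g\beta)$, so this agrees with the cubic law proposed in Ref.~\cite{MKOS}. That work reports transitions at $N\simeq260$, $385$ and $550$ for $j=6,7,8$. These correspond to $R/d_0=3.55$, $4.04$ and $4.55$, already inside the intervals (\ref{cross}).

We now turn to the first transition. We fix the mean line density $N=\sum|C_k|^2$ and minimize $E=\sum k^2|C_k|^2+Q/2$. The vortex-free state, with only $C_0\ne0$, has $E=N^2/2$. The lower eigenvalue of its second variation in the modes $\pm k$ is $k^2-N(1-e^{-k^2/2})^2$. The roton instability\cite{Sinha} thus sets in at
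\begin{equation}
N_*=\min_{s>0}\frac{s}{(1-e^{-s/2})^2}=s_*+2+\frac1{s_*},\qquad e^{s_*/2}=1+s_*,\quad s_*>0 .
\end{equation}
Since $e^{1.25}<3.5$, we have $s_*>2.5$ and $N_*>4.9$.

\begin{theorem}
For every $N\ge4.89$, $\limsup_{L\to\infty}\min E<N^2/2$, with a gap that is locally uniform in $N$. Hence near $N_*$ neither the vortex-free state nor a branch that grows continuously out of it minimizes $E$ in a long channel.
\end{theorem}

To prove this, set $\mu=N$, so that the vortex-free state has $F=-\mu^2/2$. A single row with $C_k=C_{-k}$ and optimal amplitude has $F=-(\mu-k^2)^2/(1+2e^{-2k^2})$. For $k^2=0.9$ this is lower, because
\begin{equation}
(1-0.9/4.89)^2>0.6657>0.6654>\tfrac12+e^{-1.8}.
\end{equation}
Fill a small fraction $\epsilon$ of the channel with this row. Fill the rest with the vortex-free state at the density $N+O(\epsilon)$ that restores the mean. The row lowers $F$ in proportion to $\epsilon$, while the change of density costs only $O(\epsilon^2)$.

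It remains to join the two pieces. In terms of $u(y)=\sum C_ke^{iky}$,
\begin{equation}
N=\langle|u|^2\rangle_y,\qquad E=\Big\langle|u'|^2+\frac1{2\pi}\Big|\int e^{-s^2}u(y+s)u(y-s)\,ds\Big|^2\Big\rangle_y .
\end{equation}
Interpolating $u$ over two unit intervals and renormalizing therefore changes $E$ by $O(1/L)$. This proves the theorem. The mixture cannot be seen in an expansion with one short period. Phase separation was suggested in Ref.~\cite{MKOS} for a different transition, near $N=18.9$.

\subsection{Anharmonic confinement}
The class (\ref{class}) contains quadratic-plus-quartic traps, including the double wells in which the BEC splits into two channels. We use three results from recent preprints. The Fourier transform is unitary, so $G(\xi)=e^{-|\xi|^2/2}$ satisfies $\hat G=G$.

(A) There is a real radial Schwartz function $\Upsilon$ on $\mathbb R^2$ with $\Upsilon\le G$ and $\hat\Upsilon\ge0$, such that $\Upsilon=G$ and $\hat\Upsilon=0$ on $\Lambda\setminus\{0\}$ (Ref.~\cite{OpenAI}, Theorem 1.2).

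(B) One can choose $\Upsilon$ so that $\Upsilon<G$ off the circles $\sqrt3|\xi|^2/(4\pi)\in\mathbb Z$ (Ref.~\cite{Cheng}, Proposition 4.3, deduced there from the estimates of Ref.~\cite{OpenAI}).

(C) If a nonzero bounded LLL function on the plane has a density whose Fourier transform is supported on those circles, then it is a multiple of a rotated and magnetically translated triangular Abrikosov state (Ref.~\cite{DS1}, Theorem 2.5 and Lemma 2.6).

\begin{theorem}
Let $V$ be as in (\ref{class}) and let $R$ be large.

(i) For every $L$, $f_L\ge f_{TF}-CR^2$. For $L\ge L_0(R)$, also $f_L\le f_{TF}+CR^2$, and row states of either family achieve this bound.

(ii) For each $0<\epsilon<1$ there is a length $A$, independent of $R$ and of $L\ge L_0(R)$, such that every ground state has the following property. Let $y_0$ lie outside an exceptional fraction $\epsilon$ of the channel, and let $x_0$ be any point of the cloud with $\ell(x_0)\ge A$. On the disk of radius $1/\epsilon$ about $(x_0,y_0)$, the function $g\beta|\psi|^2/\rho(x_0)$ is within $\epsilon$ of a triangular Abrikosov density of mean one. The vortices in the disk are simple and lie within $\epsilon$ of sites of that lattice, and each site in the disk has exactly one vortex that close.
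\end{theorem}

Part (i) needs only (A), and part (ii) needs (A), (B) and (C). By Theorem 1, no estimate valid for both families can replace $O(R^2)$ by $o(R^2)$. Part (ii) says that on a typical cross section, defects can affect only a bounded number of rows next to each edge, however wide the channel is.

\section{Conclusions}
Row states give the ground-state energy of a wide channel up to an edge term of relative size $R^{-3}$. At that same order the commensurability between the width and the row spacing makes the even and odd families alternate indefinitely. At low density, a mixture with one vortex row undercuts the vortex-free state before its roton softens.

We have not proved that the exact ground state belongs to one of the two families, or that its rows are parallel to the axis. That requires comparing the edge energies of all lattice orientations. All statements concern the LLL mean-field functional, and hard walls are not covered.

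\section{Appendix I}
{\it An identity for row states.} Write $k_j=(j+\kappa)d$, $C_{k_j}=e^{i\pi j^2/2}\eta_j$, $n_j=|\eta_j|^2$ and $q=e^{-d^2/2}$. Then
\[
Q=\sum_{j,m,l}(-1)^{ml}q^{m^2+l^2}\eta_j\eta_{j+m+l}\bar\eta_{j+m}\bar\eta_{j+l}.
\]
We introduce
\begin{equation}
D_{jml}=\eta_j\eta_{j+m+l}-\eta_{j+m}\eta_{j+l},\qquad S_{ml}=\sum_j|D_{jml}|^2,\qquad J_i=\sum_{m+l=i}(-1)^{ml}q^{m^2+l^2}.
\end{equation}
The sum $S_{ml}$ is even in each index and vanishes if $ml=0$. From $2{\rm Re}\,X\bar Y=|X|^2+|Y|^2-|X-Y|^2$ we get
\begin{equation}
Q=\sum_{i,j}J_in_jn_{j+i}-2\sum_{m,l\ge1}(-1)^{ml}q^{m^2+l^2}S_{ml}.
\end{equation}

Define $\theta=\sum J_i$ and $2\theta\lambda=\sum i^2J_i=-\theta'(d)/d$. Poisson summation in $m$ gives $\theta d=g\sum G(\xi)$, summed over the lattice generated by $(2\pi/d,0)$ and $(\pi/d,d)$. At $d=d_0$ this lattice is $\Lambda$. By sixfold symmetry, the first derivative of $\theta d$ with respect to $\ln d$ vanishes there, and the second equals $g\sum(\frac12|\xi|^4-2|\xi|^2)G$. The latter is positive, since $|\xi|^2>4$ on $\Lambda\setminus\{0\}$. Hence near $d_0$
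\begin{equation}\label{stiff}
\theta(d_0)d_0=g\beta,\qquad \theta d\ge g\beta+c(d-d_0)^2,\qquad \lambda d^2=\tfrac12+O(d-d_0).
\end{equation}
At $d_0$ one has $q\simeq0.06583$, $\theta\simeq1.2461$ and $\lambda\simeq0.09189$. The numerical bounds below have a margin at $d_0$, so they hold on a small interval around it.

Let $\nabla$ and $\Delta$ be the first and second differences, and let $X=2-2\cos\omega$ be the symbol of $-\Delta$. The Chebyshev polynomial of degree $i$ has second derivative at most $i^2(i^2-1)/3$ in modulus on $[-1,1]$. Taylor's formula then gives
\[
\sum_iJ_i\cos i\omega=\theta(1-\lambda X)+\gamma(\omega)X^2,\qquad
|\gamma-J_2|\le\sum_{i\ge3}\frac{i^2(i^2-1)}{12}|J_i|<2\times10^{-5}.
\]
As $J_2\simeq-0.00430$, the multiplier $\gamma$ lies between $-0.0044$ and $0$. We arrive at the exact formula
\begin{align}
F&=E_0(n)+\tfrac12(\Delta n,\gamma\Delta n)-\sum_{m,l\ge1}(-1)^{ml}q^{m^2+l^2}S_{ml},\label{rowF}\\
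E_0(n)&=\sum_j\Big[\varepsilon(k_j)n_j+\frac\theta2n_j^2-\frac{\theta\lambda}2(\nabla n)_j^2\Big].
\end{align}

{\it The higher terms.} Let $T_j(n)=(2\max n-4\min n)_+$, with the extrema taken over the window $j,\dots,j+m+l$. We claim that
\begin{equation}\label{Sml}
S_{ml}\le256\,m^2l^2S_{11}+4\sum_jT_j(n)^2 .
\end{equation}
If $\max n\ge4\min n$ on the window, then $|D_{jml}|\le2\max n\le2T_j$. Otherwise we use the telescoping identity
\[
\frac{D_{jml}}{\eta_j\eta_{j+m}}=\sum_{i=j}^{j+m-1}\frac{D_{i1l}}{\eta_i\eta_{i+1}},
\]
and apply it again to $D_{i1l}=D_{il1}$. This gives $|D_{jml}|\le16\sum_{0\le i<m}\sum_{0\le i'<l}|D_{j+i+i',1,1}|$, and (\ref{Sml}) follows.

{\it Upper bound in Theorem 3.} Take $d=d_0$, $n_j=\rho_+(k_j)/\theta$ and $\eta_j=\sqrt{n_j}$. In the cloud $|\rho^{(i)}|\le CR^{2-i}$, and $\rho$ is comparable to $R\ell$ where $\ell\ge2$. Hence $|D_{j11}|\le CR/\ell(k_j)$, and both $S_{11}$ and $\|\Delta n\|^2$ are $O(R^2)$. Also $T_j\le CR(m+l)$, and $T_j$ vanishes except within $C(m+l)$ sites of an edge. Equations (\ref{rowF}) and (\ref{Sml}) give $F=E_0+O(R^2)$.

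In the cloud $\varepsilon=-\rho-\rho''/4+O(R^{-2})$. We replace the sums in $E_0$ by integrals. The Euler-Maclaurin error is bounded by the total variation of $(\rho_+^2)''$ for the leading sum, and by that of the summand for the others. All these are $O(R^2)$, so
\begin{equation}
F=-\frac1{g\beta}\int_{\rho>0}\Big[\frac{\rho^2}2+\frac{\rho\rho''+\rho'^2}4\Big]dx+O(R^2)=f_{TF}+O(R^2).
\end{equation}
The state has finitely many components, and its energy is continuous in $d$. For large $L$ we may therefore move $d$ to the nearest multiple of $4\pi/L$.

{\it Minimum of $E_0$ for the parabola.} Let $\delta_*$ be the smaller root of $\delta_*(1-\delta_*)=\lambda$; it equals $\delta_0$ at $d_0$. Then $\tau=-\delta_*/(1-\delta_*)\simeq-0.114$ solves $1+\lambda(\tau+\tau^{-1}-2)=0$. Put
\[
R_1^2=\mu+2\lambda d^2,\qquad P(k)=R_1^2-k^2,\qquad u=2R_1d,
\]
so that $(1+\lambda\Delta)P=\mu-k^2$. Label the sites with $k\ge0$ inward from the edge by $k=R_1-(i+\delta)d$, where $\delta=\delta_*+\alpha$ and $0\le\alpha<1$. Define a sequence, even in $k$, by
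\begin{equation}
\theta n^*_i=\big[P+u(1-\delta)\tau^{i+1}\big]_+\quad(i\ge0),\qquad n_i^*=0\quad(i<0).
\end{equation}
For fixed $i$ we have $\theta n_i^*=u\nu_i+O(1)$, where
\begin{equation}
\nu_i=i+\delta+(1-\delta)\tau^{i+1}\quad(i\ge-1),\qquad\nu_i=0\quad(i\le-1).
\end{equation}
Since $\nu_0=(1-\tau)\alpha\ge0$, taking the positive part alters only $n_0^*$, and only by $O(1)$.

Up to an error of $\ell^2$ norm $O(1)$, the gradient of $E_0$ at $n^*$ vanishes for $i\ge0$. To the same accuracy it equals $u(1-\delta_*)(1-\alpha)\ge0$ at $i=-1$, and it is positive further out. The Hessian is at least $\theta(1-4\lambda)>0.785$. For every $n\ge0$, with $e=n-n^*$, it follows that
\begin{equation}\label{coer}
E_0(n)\ge E_0(n^*)+0.39\|e\|^2-C .
\end{equation}

To compute $E_0(n^*)$, first take $\theta n=P$ on the sites $i\ge0$ and zero outside. For this truncated sequence,
\[
\theta E_0=-\frac12\sum P^2+2\lambda d^2\sum P-\frac\lambda2\sum(\nabla P)^2 .
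\]
By the Euler-Maclaurin formula, and up to $O(R)$, these three sums exceed their integrals by $-u^2B_3(\delta)/3$, $0$ and $u^2(\delta^2-\delta)$ per edge. On the occupied sites the gradient of $E_0$ is $\lambda u(1-\delta)+O(1)$ at $i=0$ and zero elsewhere. Adding the geometric term thus changes $\theta E_0$ by $\frac12\lambda\tau u^2(1-\delta)^2+O(R)$ per edge. Expanding in $\delta$ verifies that
\[
\tfrac16B_3(\delta)+\tfrac12\lambda\delta(1-\delta)+\tfrac12\lambda\tau(1-\delta)^2=\tfrac16\big[B_3(\alpha)+B_3(\delta_*)\big].
\]
Therefore
\begin{equation}\label{E0}
E_0(n^*)=-\frac{8(\mu+\lambda d^2)^{5/2}}{15\,\theta d}+\frac{4d^2R^2}{3\theta}\big[B_3(\alpha)+B_3(\delta_*)\big]+O(R).
\end{equation}

{\it The error in Theorem 1.} We need three bounds on the edge profile:
\begin{equation}\label{three}
\|\Delta\nu\|^2<1.26,\qquad\sum_i\big(\nu_i-\sqrt{\nu_{i-1}\nu_{i+1}}\big)^2<1.44,\qquad\sum_jT_j(\nu)^2<6s^3\quad(s=m+l\ge3).
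\end{equation}
The explicit formula gives $\nu_0\le1.12$ and, for $i\ge0$,
\[
\nu_i\ge i,\qquad 0.88\le\nu_{i+1}-\nu_i\le1.12,\qquad|\Delta\nu_i|\le1.12|\tau|^i .
\]
Hence $\nu_i^2-\nu_{i-1}\nu_{i+1}=(\nu_i-\nu_{i-1})(\nu_{i+1}-\nu_i)-\nu_i\Delta\nu_i$ is positive for $i\ge1$. Every bracket in the second sum of (\ref{three}) is thus nonnegative. As $\nu$ is affine in $\alpha$ and the geometric mean is concave, the first two sums are convex in $\alpha$.

The profiles at $\alpha=0$ and $\alpha=1$ are shifts of each other, so it suffices to take $\alpha=1$, where $\nu_i=i+1+\delta_*(1-\tau^{i+1})$. The first sum is then $(1-\tau)^2/(1-\tau^2)<1.26$. In the second, the term $i=0$ is $(1-\tau)^2<1.242$, and the terms $i\ge1$ are at most $[0.55/(i+1)]^2$, with sum below $0.196$. Finally, separating the windows that contain a site $i<0$ from the others bounds the third sum by $2.24^2\sum_{i=1}^si^2+4\sum_{i\ge0}(1.12s-i)_+^2<6s^3$.

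Let $Z=2u^2/\theta^2<28.1R^2$. The three sums for $n^*$ equal $Z$ times those for $\nu$, up to $o(R^2)$. The estimates used for the upper bound in Theorem 3 justify this limit, and its interchange with the sums over $m,l$, by dominated convergence.

For an upper bound take $\eta=\sqrt{n^*}$ in (\ref{rowF}) and discard the negative terms. The term $q^2S_{11}$ is below $0.00625Z$. By (\ref{Sml}), the other terms with $ml$ odd add less than $10^{-6}Z$. Thus $\min F\le E_0(n^*)+0.18R^2$.

For a lower bound let $\eta$ be arbitrary. On each window $T_j(n)\le T_j(n^*)+6\max|e|$, so
\[
4\sum_jT_j(n)^2\le5\sum_jT_j(n^*)^2+720(s+1)\|e\|^2 .
\]
The terms with $ml$ even are dominated by $(1,2)$ and $(2,1)$, each of weight $q^5<1.24\times10^{-6}$. Equations (\ref{Sml}) and (\ref{three}) give
\[
\sum_{ml\ {\rm even}}q^{m^2+l^2}S_{ml}\le0.0026\,S_{11}+0.0021Z+0.01\|e\|^2 .
\]
Moreover,
\[
\tfrac12|(\Delta n,\gamma\Delta n)|\le0.0022\big(\tfrac65\|\Delta n^*\|^2+96\|e\|^2\big)\le0.0034Z+0.22\|e\|^2 .
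\]
The multiple of $S_{11}$ is absorbed by $q^2S_{11}$, since $q^2>0.0043$. The multiples of $\|e\|^2$ are absorbed by (\ref{coer}). Hence $F\ge E_0(n^*)-0.18R^2$ for large $R$.

It remains to minimize over $d$. By (\ref{stiff}), the first term of (\ref{E0}) is at least $f_{TF}+cR^5(d-d_0)^2-CR^3|d-d_0|$, and it equals $f_{TF}$ at $d_0$. Only $d-d_0=O(R^{-3/2})$ can therefore compete. In this range the first term is at least $f_{TF}-CR$, and $R_1/d=R/d_0+o(1)$. The periodic extension of $B_3$ is continuous, so (\ref{osc}) follows.

\section{Appendix II}
Here $\psi$ is a ground state with any period $L$. Combining (A) with the symmetry (\ref{exch}) is the idea behind the bulk bound of Refs.~\cite{DS0,Cheng}. We write that bound as a square and correct the square for the variation of the density. The first correction is modeled on the usual substitution that factors out a density profile\cite{LM}.

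{\it A pointwise bound.} Let $\Pi$ be the LLL projector of the plane, whose kernel has modulus $e^{-|{\bf r}-{\bf r}'|^2/4}/2\pi$. The function $\psi$ is bounded, $\Pi\psi=\psi$, and $\Pi[(V+g|\psi|^2)\psi]=0$. Put $\omega=e^{-\epsilon|{\bf r}-{\bf r}_0|}$ with $\epsilon\le1$, and $X=\int\omega|\psi|^4d^2r$.

The difference $|\Pi(\omega\psi)-\omega\psi|$ is at most $\epsilon\omega$ times the convolution of $|\psi|$ with a fixed Gaussian. We test the equation with $\omega\psi$ and use the H\"older and Young inequalities to get
\[
gX\le C\epsilon X+C\Big(X\int\omega V^2d^2r\Big)^{1/2}.
\]
For a small fixed $\epsilon$ this gives $X\le C\int\omega V^2$. Since $\Pi\psi=\psi$ implies $|\psi({\bf r}_0)|^4\le CX$, we conclude that
\begin{equation}\label{sup}
|\psi(x,y)|^2\le CR\,\ell(x)\,[1+\ell(x)/R]^{p-1}.
\end{equation}

{\it Negligible kernels.} Let $\varpi=\ell^{-4}$ in the cloud and $\varpi=\ell^{-2p-2}$ outside. Suppose that a kernel $K$ and its derivatives up to second order are bounded by $C\varpi(t)(1+|a|+|b|)^{-r}$, with $r$ large. Then
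\begin{equation}\label{negl}
\mathcal Q[K]=O(R^2)\quad\text{uniformly in }L .
\end{equation}
To see this, split $K$ by a smooth partition of unity in $(k_1,k_2,k_3)$ into pieces centered at integer points $(j_1,j_2,j_3)$, and set $j_4=j_1+j_2-j_3$. Divide a piece by $\prod_i\chi_{k_i}(j_i)$ and write the quotient as a Fourier integral. The $L^1$ norm of its transform is bounded by a constant times the $C^2$ norm of the piece. Each plane wave contributes an average
\[
\big\langle\psi(j_1,y+y_1)\,\psi(j_2,y+y_2)\,\bar\psi(j_3,y+y_3)\,\bar\psi(j_4,y)\big\rangle_y ,
\]
which we bound by (\ref{sup}). The sum over all pieces is at most $CR^2\sum_j\ell(j)^{-2}\le CR^2$.

{\it A square root of the interaction.} The function $W=G-\Upsilon+\hat\Upsilon$ is radial and nonnegative, and $W+\hat W=2G$. Poisson summation for $\Upsilon$ gives $W(0)=\beta$.

Bony\cite{Bony} proved that a nonnegative $C^{2r}$ function on an open interval is a sum of two squares of $C^r$ functions. Regard $s^{-2r}gW$ as a function of $s=(1+|\xi|^2)^{-1}$. It extends smoothly by zero to $s\le0$, and smoothly and positively a little beyond $s=1$. Bony's theorem then provides a radial $M:\mathbb R^2\to\mathbb R^2$ with
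\[
|M|^2=gW,
\]
whose derivatives up to order $r$ are $O(s^r)$. We fix $r$ large enough, depending on $p$, for all the decay used below.

Let $h(z,b)=\frac1{2\pi}\int M(\xi_1,b)e^{i\xi_1z}d\xi_1$, which is real and even in each variable. Write $\star$ for convolution in the first variable combined with the scalar product of $\mathbb R^2$, and put $w=h\star h$. A partial Fourier transform of $W+\hat W=2G$ gives
\[
w(a,b)+w(b,a)=2G(a,b).
\]
Thus $\mathcal Q[w]=Q$ by (\ref{exch}).

The operator $\mathcal L=a\partial_a+b\partial_b+a^2+b^2$ annihilates $G$ and commutes with the exchange of $a$ and $b$. Hence $\mathcal Lw$ is antisymmetric. Using $a\partial_a(h\star h)=(2z\partial_zh+h)\star h$ we find
\begin{equation}\label{Lw}
\mathcal Lw=a^2w-h_0\star h,\qquad h_0=-(2z\partial_z+2b\partial_b+1+b^2)h .
\end{equation}

{\it The corrected square.} For a kernel $H(z,b)$ define
\[
\Phi_H(x,y)=\sum_{k,k'}H\Big(x-\frac{k+k'}2,\,k-k'\Big)C_k\bar C_{k'}e^{i(k-k')y}.
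\]
Let $\zeta$ be a smooth cutoff with bounded derivatives. It vanishes outside the cloud and where $\ell\le2$, and equals one in the cloud where $\ell\ge3$. Put $v=\zeta\rho'/\rho$, so that $|v^{(i)}|\le C\ell^{-1-i}$. We set
\begin{equation}
\mathcal S=\Phi_h+v\,\Phi_{zh}+v'\Phi_{h_1}+v^2\Phi_{h_2},\qquad h_1=\tfrac14h_0-z^2h,\quad h_2=\tfrac14h_0-\tfrac12z^2h .
\end{equation}
With $\|\mathcal S\|^2=\int\langle|\mathcal S|^2\rangle_ydx$, we have $\|\mathcal S\|^2=\mathcal Q[K]$, where
\[
K=\int H(t+s;z_+,b)\cdot H(t+s;z_-,b)\,ds,\qquad z_\pm=s\pm a/2,
\]
and $H(x;z,b)=h+v(x)zh+v'(x)h_1+v(x)^2h_2$.

Expand $v$, $v'$ and $v^2$ about $t$, assigning order $i+1$ to $v^{(i)}(t)$. Order zero gives $w$. The term of order $i$ in $H$ has parity $(-1)^i$ under $(s,z)\to(-s,-z)$. The substitution $s\to-s$ sends $z_\pm$ to $-z_\mp$, so orders one and three cancel in $K$. For order two we use
\[
s(z_++z_-)=z_+^2+z_-^2-\tfrac12a^2,\qquad z_+z_-=\tfrac12(z_+^2+z_-^2)-\tfrac12a^2 .
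\]
Together with (\ref{Lw}), these give
\[
v'\big[2(z^2h+h_1)\star h-\tfrac12a^2w\big]+v^2\big[(z^2h+2h_2)\star h-\tfrac12a^2w\big]=-\tfrac12(v'+v^2)\,\mathcal Lw .
\]
This kernel is antisymmetric and drops out by (\ref{exch}).

The remainder satisfies the hypothesis of (\ref{negl}). For $t$ in the cloud, this follows from Taylor's formula and $\ell(t+s)^{-1}\le(1+|s|)/\ell(t)$. For $t$ outside, each term of $K-w$ contains $v$ or $v'$ at $t+s$, which forces $|s|\ge\ell(t)$, and the decay of $h$ gives the bound. Therefore
\begin{equation}\label{square}
Q=\|\mathcal S\|^2+O(R^2).
\end{equation}

{\it Lower bound in Theorem 3.} Let $M_0=M(0)$. Then $|M_0|^2=g\beta$ and $\int h(z,0)dz=\int h_0(z,0)dz=M_0$. Define
\[
\sigma=\frac{M_0}{g\beta}\cdot\int z^2h(z,0)\,dz,\qquad\phi=\zeta\Big[\rho-\frac\sigma2\frac{(\rho\rho')'}\rho\Big],\qquad\mathcal S_0=\frac{M_0}{g\beta}\,\phi(x).
\]
Here $|\phi^{(i)}|\le CR\ell^{1-i}$. The correction to $\rho$ is $O(R/\ell)$, and its product with $\rho$ is a total derivative. Hence $\frac12\|\mathcal S_0\|^2=-f_{TF}+O(R^2)$.

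The average over $y$ selects $k=k'$, so $\int\langle\mathcal S_0\cdot\mathcal S\rangle_ydx=\sum_kY(k)|C_k|^2$, where
\[
Y(k)=\int\mathcal S_0(k+z)\cdot H(k+z;z,0)\,dz .
\]
The odd moments of $h$, $h_1$ and $h_2$ vanish, and Taylor's formula yields
\[
Y=\phi+\frac\sigma2\phi''+\sigma(v\phi)'+\Big(\frac14-\sigma\Big)v'\phi+\Big(\frac14-\frac\sigma2\Big)v^2\phi+O(R\ell\varpi).
\]
Where $\zeta=1$ we have $v\rho=\rho'$ and $(v'+v^2)\rho=\rho''$. The terms in $\sigma$ then cancel, leaving $Y=\rho+\rho''/4+O(R\ell^{-3})=-\varepsilon+O(R\ell^{-3})$. Where $\ell\le3$, both $Y$ and $\varepsilon$ are $O(R)$. Further outside, $Y=O(R\ell\varpi)$, and $\varepsilon\ge0$ for large $R$. Thus $\varepsilon+Y\ge-CR\ell\varpi$ everywhere. By (\ref{sup}),
\[
\sum_k(\varepsilon+Y)|C_k|^2\ge-CR\int\ell\varpi\,\langle|\psi|^2\rangle_y\,dx\ge-CR^2 .
\]
Completing the square in (\ref{square}) now gives
\begin{equation}\label{low}
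f_L\ge f_{TF}+\tfrac12\|\mathcal S-\mathcal S_0\|^2-CR^2 ,
\end{equation}
which finishes the proof of part (i).

{\it Triangular order.} For $L\ge L_0(R)$, the upper bound and (\ref{low}) imply $\|\mathcal S-\mathcal S_0\|^2\le CR^2$. By Chebyshev's inequality, all $y_0$ outside a fraction $\epsilon$ of the channel satisfy
\begin{equation}\label{good}
\iint e^{-|y-y_0|}|\mathcal S-\mathcal S_0|^2dx\,dy\le CR^2/\epsilon .
\end{equation}
The argument for (\ref{negl}), with two factors of $\psi$ instead of four, shows that $\Phi_{zh}$, $\Phi_{h_1}$ and $\Phi_{h_2}$ are $O(R\ell)$ in the cloud. Hence $\mathcal S-\Phi_h=O(R)$. Also $\phi-\rho_+=O(R)$, and $\rho_+$ has Lipschitz constant $O(R)$.

Let $\check M$ be the convolution kernel of the Fourier multiplier $M$, and let $\Gamma=e^{-|{\bf r}|^2}/\pi$. Comparing Fourier transforms gives $\check M*|\psi|^2=\Gamma*\Phi_h$. By (\ref{good}), on any disk of fixed radius about $(x_0,y_0)$,
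\begin{equation}\label{loc}
\check M*|\psi|^2=\frac{\rho(x_0)}{g\beta}M_0+O(R\epsilon^{-1/2}),
\end{equation}
with a constant that also depends on the radius.

Suppose part (ii) fails. Then its conclusion fails along a sequence of ground states and points that obey (\ref{good}) and have $\ell(x_0)\to\infty$. Move each point to the origin by a magnetic translation, and divide $\psi$ by $[\rho(x_0)/g\beta]^{1/2}$. Since $\rho(x_0)\ge cR\ell(x_0)$, Eq.~(\ref{sup}) bounds the new densities by $C[1+|x|/\ell(x_0)]^p$. By Montel's theorem, a subsequence converges locally uniformly to a bounded LLL function $\psi_\infty$. Equation (\ref{loc}) becomes
\[
\check M*|\psi_\infty|^2=M_0 .
\]
So $\psi_\infty\ne0$, and by Wiener's lemma the spectrum of $|\psi_\infty|^2$ lies in $\{W=0\}\cup\{0\}$. By (B) and (C), $\psi_\infty$ is a triangular Abrikosov state, and the last equation fixes its mean density at one. Its zeros are simple, so Hurwitz's theorem gives the statement about vortices along the subsequence. This contradiction proves part (ii).

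\end{document}
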